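\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PlGH}{\operatorname{Pl\text{-}GH}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{{\tt T}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Multiplicativity along Geodesics and a Short Proof of the\\ Dichotomy of Planar Graph Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the complexity dichotomy for counting planar graph homomorphisms with nonnegative real weights, a theorem of Cai and Tang and, independently, of Liu and Meng.

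The central case is an entrywise positive matrix $M$ of full rank. Here the problem is \#P-hard unless $M$ is a tensor product of Ising matrices. We consider the matrices generated from $M$ by planar gadgets and interpolation, and the graph on which their matrix logarithms are supported. Comparing one Taylor coefficient shows that every generated matrix with unit diagonal is multiplicative along the geodesics of this graph. This fact forces the graph to be a Cartesian product of cliques, and it also yields the tensor form of $M$. The argument needs neither the classification of distance-regular graphs nor maximum-entropy completions. We then extend it to all nonnegative matrices.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A homomorphism from a graph $G$ to a graph $H$ is a map of vertices that sends edges to edges. When $H$ carries edge weights, given by a real symmetric $n\times n$ matrix $M$, the weighted number of homomorphisms from a multigraph $G=(V,E)$ is the \emph{partition function}
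\[
Z_M(G)=\sum_{\sigma:V\to[n]}\ \prod_{uv\in E}M_{\sigma(u)\sigma(v)}.
\]
For unrestricted inputs $G$, the complexity of computing $Z_M(G)$ is known for every fixed $M$ \cite{DG,BG,GGJT,CCL}.

We study the problem $\PlGH(M)$, in which $G$ is planar. Planarity creates new tractable cases. The FKT algorithm \cite{TF,Kas,Fis}, which also underlies holographic algorithms \cite{Val}, evaluates the Ising model $M=\sm abba$ on planar graphs. Since $Z_{A\otimes B}(G)=Z_A(G)Z_B(G)$, it evaluates tensor products of such matrices as well. The question is whether planarity gives anything more. Cai and Maran answered it for $n=3$ and for nonnegative full rank matrices with $n=4$ \cite{CM23,CM24}. Cai, Maran and Young \cite{CMY} treated matrices whose diagonal entries can be separated by planar gadgets, and Maran, Cai and Tang \cite{MCT} gave spectral conditions for hardness. Finally, Cai and Tang \cite{CT} and Liu and Meng \cite{LM} independently settled all nonnegative matrices.

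Both proofs are substantial. Cai and Tang first prove, through a long study of a minimal counterexample, that a nonconstant diagonal causes hardness. They then build an algebra from entrywise logarithms, construct a polynomial homomorphism on it, and extract distance-regular graphs from the prime factors of its entries. Egawa's classification \cite{Ega} and a computation on the Shrikhande graph finish the proof. Liu and Meng choose a positive definite matrix whose matrix logarithm has a largest possible support graph, and they simulate the distance kernels $(x^{\operatorname{dist}(u,v)})_{u,v}$ of that graph. Their central step identifies these kernels as maximum-entropy completions, and thereby continues their positive definiteness from small $x$ to the whole parameter interval. This gives a Euclidean embedding, from which they deduce that the graph is a product of cliques.

Our proof follows the outline of Liu and Meng, but one elementary lemma does most of the work. Let $\Gamma$ be the union of the support graphs of the logarithms of all positive definite matrices generated from $M$. Lemma~\ref{lem:geodesic} says that every generated matrix $N$ with unit diagonal satisfies
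\[
N_{v_0v_k}=N_{v_0v_1}N_{v_1v_2}\cdots N_{v_{k-1}v_k}
\qquad\text{for every geodesic $v_0v_1\cdots v_k$ of $\Gamma$.}
\]
We apply it four times.
\begin{enumerate}
\item For a Wheatstone gadget, it shows that any two vertices at distance two span an induced square.
\item For the square of a distance kernel near $x=1$, it shows that the centered rows of the distance matrix turn these squares into rectangles. So the Euclidean embedding is explicit, and there is no positive definiteness to continue.
\item For a second Wheatstone gadget, it shows that the diagonal of $M$ is a product over coordinates. A nonconstant diagonal then leads to one fixed hard $2\times2$ matrix.
\item For $M$ itself, it gives the tensor form.
\end{enumerate}
The reductions are simpler too. The positive generated matrices are closed under positive limits, because their entrywise logarithms form a vector space. Hence one Vandermonde argument suffices, in place of the transfer of product identities and the parameter-uniform reductions of \cite{LM}. The only complexity results we quote are the FKT algorithm and the hardness of the Potts model and of one $2\times2$ matrix.

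Several ingredients come from the two earlier proofs. From \cite{LM} we take the support graph of the matrix logarithm, its distance kernels, the use of the Wheatstone gadget to find induced squares, and the transport of cliques along parallelograms. From \cite{CT} we take the closed vector space of entrywise logarithms and the second order expansion near the all-ones matrix. The Wheatstone gadget was used earlier in \cite{CM24}. The passage to nonnegative matrices follows the plan of \cite[Appendix C]{CT}, with shorter arguments for proportional rows and for the bipartite case. Liu and Meng also classify vertex weights, which we do not consider.

An \emph{Ising tensor} is a matrix
\begin{equation}\label{eq:ising}
\lambda\bigotimes_{i=1}^{d}\begin{pmatrix}a_i&b_i\\ b_i&a_i\end{pmatrix},
\qquad d\ge0,\quad \lambda,a_i,b_i>0,\quad a_i\ne b_i .
\end{equation}
We write $M\cong N$ if $M$ and $N$ agree after a simultaneous permutation of rows and columns. The body of the paper proves the main theorem of \cite{CT}.

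\begin{theorem}[Entrywise positive and full rank matrices]\label{thm:main}
Let $M$ be a real symmetric matrix of full rank with positive entries. If $M\cong K$ for an Ising tensor $K$, then $\PlGH(M)$ is computable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}

Appendix~\ref{app:nn} derives the full classification.

\begin{theorem}[Nonnegative matrices]\label{thm:nn}
Let $M$ be a real symmetric matrix with nonnegative entries. Suppose that every nonzero connected component of $M$ is, up to $\cong$, of the form
\begin{equation}\label{eq:forms}
K\otimes \mathbf w\mathbf w^{\T}
\qquad\text{or}\qquad
\begin{pmatrix}O&K\otimes \mathbf u\mathbf v^{\T}\\ K\otimes \mathbf v\mathbf u^{\T}&O\end{pmatrix},
\end{equation}
where the Ising tensor $K$ and the positive vectors $\mathbf u,\mathbf v,\mathbf w$ may depend on the component. Then $\PlGH(M)$ is computable in polynomial time. Otherwise it is \#P-hard.
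\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notations}

Input graphs may have loops and parallel edges. \emph{Hard} means \#P-hard under polynomial-time Turing reductions, which we denote by $\le_T$. For a finite set $\mathcal F$ of symmetric $n\times n$ matrices, an instance of $\PlGH(\mathcal F)$ is a planar graph with edges labeled by members of $\mathcal F$. Each edge contributes an entry of its own label to the partition function.

The words \emph{positive} and \emph{nonnegative} refer to entries. We write $I$ and $J$ for the identity and all-ones matrices. The symbols $K\circ L$, $K^{\circ t}$, $\exp_\circ K$ and $\log_\circ K$ denote entrywise operations. For positive definite $K$, the symbols $K^t$ and $\log K$ denote the matrix power and the matrix logarithm. If $K$ has positive diagonal, its \emph{normalization} $\widehat K$ has entries $K_{uv}/\sqrt{K_{uu}K_{vv}}$. A matrix is \emph{reduced} if no two of its rows are linearly dependent.

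A \emph{geodesic} in a graph is a shortest path between its ends. An \emph{induced path} $u,a,v$ is a geodesic of length two. An \emph{induced square} $u,a,v,b$ is a $4$-cycle in this order with no chord.

As in \cite{CT,LM}, real weights are handled in the exact model of \cite[Appendix A]{CMY}. The finitely many constants of a reduction generate a fixed subfield of $\R$, whose elements are stored symbolically. Our reductions perform field operations and equality tests, solve Vandermonde systems whose nodes are products of polynomially many fixed constants, and take roots of positive integers. These steps have polynomial bit complexity. Limits serve only to prove that some finite reduction exists, and no algorithm computes one.

\subsection{Known Tractability and Hardness Results}

\begin{theorem}[FKT \cite{TF,Kas,Fis}]\label{thm:fkt}
For all $a,b>0$, the problem $\PlGH\sm abba$ is computable in polynomial time.
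\end{theorem}

\begin{theorem}[Vertigan \cite{Ver}]\label{thm:potts}
For every integer $q\ge3$, the Potts problem $\PlGH(I_q+J_q)$ is hard.
\end{theorem}

\begin{theorem}[Guo--Williams {\cite[Theorem 2.11]{GW}}]\label{thm:boolean}
If $x,y,z>0$, $xz\ne y^2$ and $x\ne z$, then $\PlGH\sm xyyz$ is hard.
\end{theorem}

We use the last theorem only for the matrix $\sm1444$.

\section{Planar Edge Gadgets and the Generated Matrices}\label{sec:gadgets}

In this section we define the matrices generated by a nonnegative symmetric $n\times n$ matrix $M$, and show that none of them is harder than $M$. Besides series and parallel composition, we use the \emph{Wheatstone gadget}
\[
\mathbf W(K,L)_{uv}=\sum_{y,z\in[n]}K_{uy}K_{yv}K_{uz}K_{zv}L_{yz}.
\]
It is a $4$-cycle $u,y,v,z$ labeled by $K$, with a chord $yz$ labeled by $L$. Its terminals $u,v$ lie on the outer face.

\begin{definition}[Generated matrices]\label{def:R}
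Let $\cR=\cR(M)$ be the smallest set of symmetric matrices that contains $M$ and $I$ and, together with $K$ and $L$, contains:
\begin{enumerate}
\item[(G1)] $cK$ for $c>0$, $K\circ L$, $KLK$ and $\mathbf W(K,L)$;
\item[(G2)] $K^{\circ t}$ for $t\in\R$ if $K$ is nonnegative, where zero entries stay zero, and also $K^{\circ\infty}=\lim_{k\to\infty}K^{\circ k}$ if all entries of $K$ lie in $[0,1]$;
\item[(G3)] $K^t$ for $t\in\R$ if $K$ is positive definite.
\end{enumerate}
Let $\cR_+$ be the set of positive matrices in $\cR$.
\end{definition}

Note that $\cR$ contains all positive integer powers of its members. If $K\in\cR$ has positive diagonal, then $\widehat K=DKD\in\cR$, where $D=(K\circ I)^{\circ(-1/2)}$.

The next lemma is the usual thickening and stretching interpolation, as in \cite{DG,CMY}.

\begin{lemma}\label{lem:reduction}
For every finite $\mathcal F\subseteq\cR$, we have $\PlGH(\mathcal F)\le_T\PlGH(M)$.
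\end{lemma}

\begin{proof}
Edges labeled $I$ can be contracted, or deleted if they are loops. By induction, it remains to eliminate a label obtained by one operation, in the presence of its operands and of any other labels. For (G1), we factor out the constant or substitute the planar gadget.

In (G2) and (G3), the new label has the form $K(t)=\sum_{j=1}^s\lambda_j^tA_j$ with $\lambda_j>0$. In (G2), the $\lambda_j$ are the distinct positive entries of $K$ and the $A_j$ indicate their positions. In (G3), they are the eigenvalues and the spectral projections. For an integer $k\ge1$, the label $K(k)$ is realized by $k$ copies of $K$ in parallel or in series, respectively.

An instance with $m$ edges labeled $K(t)$ has value $\sum_{\mu\in\Lambda}c_\mu\mu^t$. Here $\Lambda$ is the set of products of $m$ of the $\lambda_j$, so $|\Lambda|\le(m+1)^s$, and the $c_\mu$ do not depend on $t$. The values at $t=1,\dots,|\Lambda|$ determine the $c_\mu$ through a Vandermonde system. Each $\mu^t$ is a product of the fixed constants $\lambda_j^t$, so we obtain the value at $t$. For $t=\infty$ the value is $c_1$, or $0$ if $1\notin\Lambda$.
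\end{proof}

\begin{lemma}[Closedness]\label{lem:closed}
Suppose $M$ is positive. Then $\cL=\{\log_\circ K\mid K\in\cR_+\}$ is a real vector space. Every positive matrix that is a limit of matrices in $\cR_+$ belongs to $\cR_+$.
\end{lemma}

\begin{proof}
Entrywise products and powers give sums and scalar multiples in $\cL$. A subspace of $\R^{n\times n}$ is closed, and $\log_\circ$ is continuous on positive matrices.
\end{proof}

\section{Multiplicativity along Geodesics}\label{sec:geodesic}

In Sections~\ref{sec:geodesic}--\ref{sec:dichotomy}, the symmetric matrix $M$ is positive and reduced. This covers all positive matrices of full rank. In this section we attach a graph to $M$ and prove the key Lemma~\ref{lem:geodesic}.

\begin{definition}[Support graph]\label{def:graph}
Let $\Gamma$ be the simple graph on $[n]$ in which distinct $u,v$ are adjacent if $(\log K)_{uv}\ne0$ for some positive definite $K\in\cR$. Let $\Delta_{uv}$ be the distance from $u$ to $v$ in $\Gamma$. For a path $\pi=v_0v_1\cdots v_k$ and a matrix $X$, put $X(\pi)=X_{v_0v_1}\cdots X_{v_{k-1}v_k}$.
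\end{definition}

The graph $\Gamma$ is connected. Indeed, the entries of $\widehat{M^2}$ are the cosines of the angles between the rows of $M$, so those off the diagonal lie in $(0,1)$. A high entrywise power $K\in\cR_+$ of this matrix is therefore positive definite. If $\Gamma$ were disconnected, then $\log K$, and with it $K$, would be block diagonal.

\begin{lemma}\label{lem:leading}
Suppose $H_t\in\cR$ for $t>0$, and $H_t=I+tX+o(t)$ as $t\downarrow0$. If $\Delta_{uv}=k$, then
\[
\lim_{t\downarrow0}\,t^{-k}(H_t)_{uv}=\frac1{k!}\sum_\pi X(\pi),
\]
where $\pi$ ranges over the geodesics from $u$ to $v$.
\end{lemma}

\begin{proof}
For small $t$, the matrix $H_t$ is positive definite, and $Y_t=t^{-1}\log H_t$ tends to $X$. By the definition of $\Gamma$, the matrix $Y_t$ vanishes at distinct nonadjacent pairs. Hence $(Y_t^j)_{uv}=0$ for $j<k$, and $(Y_t^k)_{uv}=\sum_\pi Y_t(\pi)$. Now expand $H_t=\sum_j t^jY_t^j/j!$. The terms with $j>k$ contribute $O(t^{k+1})$.
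\end{proof}

\begin{lemma}\label{lem:curve}
There is a family $H_t=I+tX+o(t)$ in $\cR$ such that $X_{uv}>0$ for every edge $uv$ of $\Gamma$.
\end{lemma}

\begin{proof}
Number the edges $1,\dots,m$. For each $j$, choose a positive definite $K_j\in\cR$ such that $Y_j=\log K_j$ is nonzero on the $j$-th edge. Let $C_j\in\cR$ be the entrywise square of the normalization of $K_j^{\sqrt t}=I+\sqrt t\,Y_j+O(t)$. Then $C_j=I+tX_j+o(t)$, where $X_j$ has zero diagonal and off-diagonal entries $((Y_j)_{uv})^2$. The product $H_t=C_1\cdots C_mC_m\cdots C_1$ lies in $\cR$ by (G1), and it has $X=2\sum_jX_j$.
\end{proof}

\begin{lemma}[Multiplicativity]\label{lem:geodesic}
If $N\in\cR$ has unit diagonal, then $N_{uv}=N(\pi)$ for every geodesic $\pi$ from $u$ to $v$. Consequently, for every $N\in\cR_+$ and every induced path $u,a,v$,
\begin{equation}\label{eq:mult}
N_{uv}N_{aa}=N_{ua}N_{av}.
\end{equation}
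\end{lemma}

\begin{proof}
Take $H_t$ from Lemma~\ref{lem:curve}. Since $N$ has unit diagonal, $N\circ H_t=I+t(N\circ X)+o(t)$. Applying Lemma~\ref{lem:leading} to $H_t$ and to $N\circ H_t$ gives
\[
N_{uv}\sum_\pi X(\pi)=\sum_\pi X(\pi)N(\pi).
\]
The same identity holds for $N\circ N$ in place of $N$. Together they give
\[
\sum_\pi X(\pi)\bigl(N(\pi)-N_{uv}\bigr)^2=0 .
\]
Every $X(\pi)$ is positive, so the first claim follows. Applied to $\widehat N$, it gives \eqref{eq:mult}.
\end{proof}

\begin{lemma}[Distance kernels]\label{lem:kernel}
For every $x>0$, the matrix $E(x)=(x^{\Delta_{uv}})_{u,v}$ belongs to $\cR_+$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:leading} and~\ref{lem:curve}, $(H_t)_{uv}\sim c_{uv}t^{\Delta_{uv}}$ with $c_{uv}>0$. Thus $H_t\in\cR_+$ for small $t$, and $(\log_\circ H_t)/\log t\to\Delta$. By Lemma~\ref{lem:closed}, $\Delta\in\cL$.
\end{proof}

\section{Recover a Product of Cliques}\label{sec:product}

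In this section we show that $\Gamma$ is a Cartesian product of complete graphs (Lemma~\ref{lem:product}). We find induced squares in $\Gamma$, realize them as Euclidean rectangles, and use the rectangles to move cliques around the graph. No complexity assumption is needed.

\subsection{Induced Squares}

\begin{definition}[Interval sums]
Let $[u,v]$ be the set of vertices lying on a geodesic from $u$ to $v$. For a matrix $L$, put $L^\sharp_{uv}=\sum_{y,z\in[u,v]}L_{yz}$.
\end{definition}

\begin{lemma}\label{lem:sharp}
If $L\in\cR_+$, then $L^\sharp\in\cR_+$.
\end{lemma}

\begin{proof}
The $(u,v)$ entry of $E(x^{-2})\circ\mathbf W(E(x),L)\in\cR_+$ is $\sum_{y,z}x^{e(y)+e(z)}L_{yz}$, where $e(y)=\Delta_{uy}+\Delta_{yv}-\Delta_{uv}$. We have $e(y)\ge0$, with equality exactly on $[u,v]$. Let $x\downarrow0$ and use Lemma~\ref{lem:closed}.
\end{proof}

\begin{lemma}\label{lem:square}
Two vertices at distance two have exactly two common neighbors, and these are nonadjacent.
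\end{lemma}

\begin{proof}
Let $u,a,v$ be an induced path, and let $N=E(x)^\sharp$. Then $N_{aa}=1$ and $N_{ua}=N_{av}=2+2x$. By \eqref{eq:mult},
\[
\sum_{y,z\in[u,v]}x^{\Delta_{yz}}=4+8x+4x^2\qquad(x>0).
\]
So $[u,v]$ has four vertices $u,a,v,b$ and spans four edges. These edges are $ua,av,vb,bu$, so $ab$ is not an edge.
\end{proof}

\subsection{Rectangles}

We state the next lemma for an arbitrary graph, since Appendix~\ref{app:nn} uses it again.

\begin{lemma}\label{lem:rectangle}
Let $L$ be a real matrix whose rows are indexed by the vertices of a graph, and let $p_u$ be row $u$ with its mean subtracted from each entry. Suppose that for all real $t$, the matrix $F_t=\exp_\circ(tL)\exp_\circ(tL)^{\T}$ satisfies \eqref{eq:mult} on every induced path. Then:
\begin{enumerate}
\item $p_u-p_a\perp p_v-p_a$ for every induced path $u,a,v$;
\item $p_u+p_v=p_a+p_b$ for every induced square $u,a,v,b$.
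\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ have $m$ columns and row means $\ell_u$. As $t\to0$,
\[
\log(F_t)_{uv}=\log\sum_ze^{t(L_{uz}+L_{vz})}
=\log m+t(\ell_u+\ell_v)+\frac{t^2}{2m}\|p_u+p_v\|^2+O(t^3).
\]
Take logarithms in \eqref{eq:mult} and compare the coefficients of $t^2$. We get
\[
\|p_u+p_v\|^2+\|2p_a\|^2=\|p_u+p_a\|^2+\|p_a+p_v\|^2,
\]
which simplifies to the first claim. For the second, write $p_u+p_v-p_a-p_b$ in two ways:
\[
(p_u-p_a)+(p_v-p_b)=(p_v-p_a)+(p_u-p_b).
\]
By the first claim at the four corners, each term on the left is orthogonal to each term on the right. So this vector is orthogonal to itself.
\end{proof}

\subsection{The Product Structure}

\begin{lemma}\label{lem:product}
There are integers $q_1,\dots,q_d\ge2$ and an identification of $[n]$ with $[q_1]\times\dots\times[q_d]$ under which two vertices are adjacent in $\Gamma$ exactly when they differ in one coordinate.
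\end{lemma}

\begin{proof}
Lemma~\ref{lem:rectangle} applies to $L=\Delta$, because then $F_t=E(e^t)^2\in\cR_+$. The numbers $\Delta_{uz}-\Delta_{vz}$, for $z\in[n]$, have maximum $\Delta_{uv}$ and minimum $-\Delta_{uv}$. So the largest and smallest entries of $p_u-p_v$ differ by $2\Delta_{uv}$. We may therefore identify each vertex $u$ with the point $p_u$, and \emph{whether two vertices are adjacent depends only on their difference}.

Call a maximal clique with at least two vertices a \emph{line}. By Lemma~\ref{lem:square}, two nonadjacent neighbors of a vertex $a$ have no common neighbor adjacent to $a$. Hence the neighborhood of $a$ is a disjoint union of cliques with no edges between them. Adding $a$ to each of these cliques gives the lines through $a$.

We claim that if $a\ne u$ lie on a line $Q$, then the other lines through $u$ are exactly the translates by $u-a$ of the other lines through $a$. Let $v\notin Q$ be a neighbor of $a$. The induced path $u,a,v$ extends to an induced square by Lemma~\ref{lem:square}, and the fourth vertex is $v+(u-a)$ by Lemma~\ref{lem:rectangle}. This vertex is a neighbor of $u$ outside $Q$. Exchanging the roles of $a$ and $u$, we see that the translation is a bijection between the neighbors of $a$ outside $Q$ and those of $u$. It preserves adjacency in both directions, which proves the claim.

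Move the origin to some vertex, and let $Q_1,\dots,Q_d$ be the lines through it. They span pairwise orthogonal subspaces by Lemma~\ref{lem:rectangle}. So every point of $\Sigma=Q_1+\dots+Q_d$ is uniquely a sum $a=s_1+\dots+s_d$ with $s_i\in Q_i$. Call $a$ \emph{good} if it is a vertex and the lines through it are the sets $a-s_i+Q_i$ for $i\in[d]$.

The origin is good, and by the claim every neighbor of a good point is a good point of $\Sigma$. Since $\Gamma$ is connected, all vertices are good. Every point of $\Sigma$ is reached from the origin by changing one coordinate at a time, so every point of $\Sigma$ is a vertex. Take $q_i=|Q_i|$.
\end{proof}

\section{Completing the Dichotomy}\label{sec:dichotomy}

In this section we show that $\PlGH(M)$ is hard if some $q_i\ge3$ or if the diagonal of $M$ is not constant. In the remaining case, $M$ is an Ising tensor. Let ${\tt P}_q(x)$ be the $q\times q$ matrix with $1$ on the diagonal and $x$ elsewhere. In the coordinates of Lemma~\ref{lem:product}, $\Delta$ is the Hamming distance, so
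\[
E(x)=\bigotimes_{i=1}^d{\tt P}_{q_i}(x).
\]

\subsection{Hardness Proof}

\begin{lemma}\label{lem:large}
If some $q_i\ge3$, then $\PlGH(M)$ is hard.
\end{lemma}

\begin{proof}
For $q\in\{q_1,\dots,q_d\}$, let $\Delta^{(q)}_{uv}$ count the coordinates $i$ with $q_i=q$ and $u_i\ne v_i$. The normalization of ${\tt P}_q(x)^2$ is ${\tt P}_q(g_q(x))$, where
\[
g_q(x)=\frac{2x+(q-2)x^2}{1+(q-1)x^2}.
\]
Normalizing $E(x)^2$ thus gives $\sum_q\log g_q(x)\,\Delta^{(q)}\in\cL$ for all $x>0$. The functions $\log g_q$ are linearly independent: their derivatives are rational functions, and only that of $\log g_q$ has poles at the roots of $1+(q-1)x^2$. Hence each $\Delta^{(q)}$ lies in $\cL$.

Choose a value $q\ge3$ that occurs $m\ge1$ times among the $q_i$. Then $\cR$ contains
\[
2^m\exp_\circ\bigl(-(\log2)\,\Delta^{(q)}\bigr)\cong(I_q+J_q)^{\otimes m}\otimes J_{n/q^m}.
\]
Its partition function is $(n/q^m)^{|V|}Z_{I_q+J_q}(G)^m$, from which we recover the positive integer $Z_{I_q+J_q}(G)$. Apply Lemma~\ref{lem:reduction} and Theorem~\ref{thm:potts}.
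\end{proof}

\begin{lemma}\label{lem:diagonal}
If every $q_i=2$ and the diagonal of $M$ is not constant, then $\PlGH(M)$ is hard.
\end{lemma}

\begin{proof}
Let $w_u=M_{uu}$ and $D=M\circ I$. Since $J=M^{\circ0}$, the matrix $L=DJD=(w_uw_v)_{u,v}$ lies in $\cR_+$. We have $L^\sharp_{uv}=(\sum_{y\in[u,v]}w_y)^2$. On an induced square $u,a,v,b$, equation \eqref{eq:mult} for $L^\sharp$ therefore gives
\[
(w_u+w_a+w_v+w_b)\,w_a=(w_u+w_a)(w_a+w_v),
\qquad\text{that is,}\qquad w_a/w_u=w_v/w_b .
\]
So the effect on $w$ of flipping one coordinate does not depend on the other coordinates. Label the cube $\Gamma$ by $\{0,1\}^d$ so that $w$ is largest at $0$. Then $D=w_0\bigotimes_i\diag(1,\omega_i)$ with $0<\omega_i\le1$. Since $w$ is not constant, we may assume that $\omega_i<1$ exactly for $i\le m$, where $m\ge1$. Thus
\[
\Pi=(D/w_0)^{\circ\infty}=\diag(1,0)^{\otimes m}\otimes I_2^{\otimes(d-m)}\in\cR .
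\]
Using $E(2)=\sm1221^{\otimes d}$, we find that $\cR$ contains
\[
E(2)\circ\bigl(E(2)\,\Pi\,E(2)\bigr)
=\begin{pmatrix}1&4\\4&4\end{pmatrix}^{\otimes m}\otimes\begin{pmatrix}5&8\\8&5\end{pmatrix}^{\otimes(d-m)}.
\]
The partition function of $\sm5885$ is positive, and Theorem~\ref{thm:fkt} computes it. Dividing it out and taking an $m$-th root recovers the partition function of $\sm1444$. Apply Lemma~\ref{lem:reduction} and Theorem~\ref{thm:boolean}.
\end{proof}

\subsection{Recover the Ising Tensor}

\begin{theorem}\label{thm:core}
Let $M$ be symmetric, positive and reduced. If $\PlGH(M)$ is not hard, then $M\cong K$ for an Ising tensor $K$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:large} and~\ref{lem:diagonal}, $\Gamma$ is a cube and $M=\lambda N$, where $N\in\cR_+$ has unit diagonal. On an induced square $u,a,v,b$, Lemma~\ref{lem:geodesic} gives
\[
N_{ua}N_{av}=N_{ub}N_{bv}\qquad\text{and}\qquad N_{ua}N_{ub}=N_{av}N_{bv}.
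\]
Multiplying these equations gives $N_{ua}=N_{bv}$. Hence $N$ takes a single value $\rho_i$ on all edges in direction $i$. By Lemma~\ref{lem:geodesic} again, $N_{uv}=\prod_{i:\,u_i\ne v_i}\rho_i$, that is, $M=\lambda\bigotimes_i\sm{1}{\rho_i}{\rho_i}{1}$. No $\rho_i$ equals $1$, since $M$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A matrix of full rank is reduced, so Theorem~\ref{thm:core} gives the hardness statement. An Ising tensor is tractable by Theorem~\ref{thm:fkt} and the identity $Z_{A\otimes B}=Z_AZ_B$.
\end{proof}

\appendix

\section{Extension to Nonnegative Matrices}\label{app:nn}

In this appendix we prove Theorem~\ref{thm:nn}. We pass to a connected component, classify the reduced connected matrices, and then restore proportional rows. Connectivity and bipartiteness of $M$ refer to the graph, with loops, formed by its nonzero entries.

\subsection{Connected Components}

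The following is the planar form of \cite[Lemma 4.6]{CCL}. We include the standard argument.

\begin{lemma}\label{lem:component}
If $M_0$ is a connected component of a nonnegative symmetric matrix $M$, then $\PlGH(M_0)\le_T\PlGH(M)$.
\end{lemma}

\begin{proof}
For a connected rooted planar graph $H$, let $f_H(i)$ be the part of $Z_M(H)$ in which the root has color $i$. Identifying the roots of $G$ and $H$ gives a planar graph $G\cdot H$ with $f_{G\cdot H}=f_G\circ f_H$. So the span of the vectors $f_H$ is closed under entrywise products, and it contains the all-ones vector.

Partition $[n]$ into the maximal blocks on which every $f_H$ is constant. By Lagrange interpolation, the indicator of a block $P$ is a fixed combination $\sum_kc_kf_{H_k}$. For a connected input $G$, with any root, and for $i\in P$, we get
\[
\sum_kc_kZ_M(G\cdot H_k)=\sum_{j\in P}f_G(j)=|P|\,f_G(i).
\]
Thus we can compute every $f_G(i)$. Summing over the indices $i$ of $M_0$ gives $Z_{M_0}(G)$. For disconnected inputs, multiply over the components.
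\end{proof}

\subsection{Reduced Matrices}

Two rows of a symmetric matrix $K$ are dependent exactly when $\ker K$ contains a nonzero vector supported on their two indices. Since $\ker K^k=\ker K$, the powers of a reduced symmetric matrix are reduced.

\begin{lemma}[Bipartite case]\label{lem:bipartite}
Let $M=\sm{O}{B}{B^{\T}}{O}$ be reduced, with $B$ positive. If $\PlGH(M)$ is not hard, then $B$ is an Ising tensor after independent permutations of its rows and of its columns.
\end{lemma}

\begin{proof}
Scale $B$ so that the entries of $L=\log_\circ B$ sum to zero. Put $F_t=B^{\circ t}(B^{\circ t})^{\T}$ and $G_t=(B^{\circ t})^{\T}B^{\circ t}$. For $t\ne0$, these are the two components of the reduced matrix $(M^{\circ t})^2\in\cR$. By Lemmas~\ref{lem:reduction} and~\ref{lem:component} and Theorem~\ref{thm:core}, both are Ising tensors up to $\cong$. Both are then invertible, so $B$ is square, of some order $2^d$. Both have constant diagonal, and differentiating the diagonals at $t=0$ shows that $L$ has constant row sums and constant column sums. These sums must be zero.

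There are finitely many ways to label the rows by $\{\pm1\}^d$. So for one labeling and infinitely many $t\in[1,2]$, the matrix $\log_\circ F_t$ lies in the vector space $\mathcal V$ of matrices of the form
\[
(x,y)\longmapsto c+\sum_{i:\,x_i=y_i}m_i\qquad(c,m_1,\dots,m_d\in\R).
\]
As $\log_\circ F_t$ is analytic in $t$, it lies in $\mathcal V$ for all real $t$. In particular, $F_t$ satisfies \eqref{eq:mult} on the cube $\{\pm1\}^d$. By the second part of Lemma~\ref{lem:rectangle}, the rows of $L$ have the form $L_x=\xi_0+\sum_ix_i\xi_i$. Here $\xi_0=0$ because the column sums vanish, and $\xi_i\ne0$ for $i\ge1$ because the rows are distinct.

It follows that $L_x+L_y=2\sum_{i:\,x_i=y_i}x_i\xi_i$. As $t\to\infty$, the matrices $\frac1{2t}\log_\circ F_t$ converge, and the limit lies in $\mathcal V$. This means that for some $c,m_1,\dots,m_d$ and all $x,y$,
\[
\max_z\sum_{i:\,x_i=y_i}x_i\xi_i(z)=c+\sum_{i:\,x_i=y_i}m_i .
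\]
Taking $y=-x$ gives $c=0$. Taking $x,y$ that agree only in coordinate $i$, with either sign there, gives $m_i=\max_z|\xi_i(z)|>0$. Taking $y=x$ now gives a column $z(x)$ with $\xi_i(z(x))=m_ix_i$ for every $i$. The map $x\mapsto z(x)$ is injective, hence a bijection onto the columns. Finally $L_{x,z(y)}=\sum_im_ix_iy_i$, which is the entrywise logarithm of an Ising tensor.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $M\ne0$ be symmetric, nonnegative, connected and reduced. If $\PlGH(M)$ is not hard, then $M\cong K$ or $M\cong\sm0110\otimes K$ for an Ising tensor $K$.
\end{lemma}

\begin{proof}
Let $k$ be a large odd integer. If $M$ is not bipartite, then $M^k$ is positive. Otherwise $M^k$ has the block form in Lemma~\ref{lem:bipartite}. Since $M^k\in\cR$ is reduced, Theorem~\ref{thm:core} or Lemma~\ref{lem:bipartite} shows that it has one of the two stated forms.

A real symmetric matrix has a unique real symmetric $k$-th root. So we obtain $M$ by taking the root of each tensor factor. The root of $\sm0110$ is itself. The root of a factor $\sm abba$ in \eqref{eq:ising} is $\sm{a'}{b'}{b'}{a'}$ with $a'\pm b'=(a\pm b)^{1/k}$. From $0<|a-b|<a+b$ we get $0<|a'-b'|<a'+b'$, so $a'$ and $b'$ are positive and distinct.
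\end{proof}

\subsection{Proportional Rows and the Dichotomy}

Let $M\ne0$ be symmetric, nonnegative and connected. Let $s_i>0$ be the Euclidean norm of its $i$-th row, and let $P_1,\dots,P_r$ be the classes of proportional rows. The quotient $M_{ij}/(s_is_j)$ depends only on the classes of $i$ and $j$, so
\begin{equation}\label{eq:compress}
M_{ij}=s_is_jC_{ab}\qquad(i\in P_a,\ j\in P_b)
\end{equation}
for a connected reduced matrix $C$. For integers $k\ge0$, put
\[
\mu_k(a)=\sum_{i\in P_a}s_i^k\qquad\text{and}\qquad C_k=\diag(\mu_k)\,C\,\diag(\mu_k).
\]

\begin{lemma}\label{lem:compress}
The problems $\PlGH(C)$ and $\PlGH(C_k)$ reduce to $\PlGH(M)$.
\end{lemma}

\begin{proof}
The set $\cR$ contains $S=\diag(s_1,\dots,s_n)=(I\circ M^2)^{\circ1/2}$, its powers, and $M'=S^{-1}MS^{-1}$. By the Cauchy--Schwarz inequality, $T=(S^{-1}M^2S^{-1})^{\circ\infty}\in\cR$ is the $0$--$1$ matrix indicating pairs in the same class. Hence $D_k=I\circ(TS^kT)\in\cR$ has diagonal entry $\mu_k(a)$ at each $i\in P_a$.

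Label the edges of an input $G$ by $M'$, or by $D_kM'D_k$, and add a loop labeled $D_0^{-1}$ at every vertex. The weight of a coloring depends only on the classes of its colors. Each loop cancels the number $\mu_0(a)=|P_a|$ of choices within a class. The value of the instance is therefore $Z_C(G)$, or $Z_{C_k}(G)$, respectively. Apply Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
For tractability, we may assume that the input $G$ is connected. Then $Z_M(G)$ is the sum of the partition functions of the components of $M$, and zero components are trivial. Up to $\cong$, each matrix in \eqref{eq:forms} is the tensor product of $K$ with $\mathbf w\mathbf w^{\T}$ or with $\sm{O}{\mathbf u\mathbf v^{\T}}{\mathbf v\mathbf u^{\T}}{O}$. Theorem~\ref{thm:fkt} handles $K$. The partition function of $\mathbf w\mathbf w^{\T}$ is $\prod_{y\in V}\sum_i\mathbf w_i^{\deg y}$. That of the last matrix is a sum of two such products if $G$ is bipartite, and zero otherwise.

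Now suppose $\PlGH(M)$ is not hard. By Lemma~\ref{lem:component}, we may assume that $M$ is nonzero and connected. The matrices $C$ and $C_k$ are connected and reduced, so by Lemma~\ref{lem:compress} each has one of the two forms in Lemma~\ref{lem:reduced}. In a matrix of either form, all rows have the same product of nonzero entries.

Suppose that rows $a$ and $a'$ of $C$ have the same support. This holds for any two rows if $C\cong K$, and for any two rows on the same side if $C\cong\sm0110\otimes K$. Comparing the products of the nonzero entries of these two rows, first in $C$ and then in $C_k$, gives $\mu_k(a)=\mu_k(a')$ for every $k\ge0$. Power sums determine a multiset, so the multisets $\{s_i\mid i\in P_a\}$ and $\{s_i\mid i\in P_{a'}\}$ coincide. List the common multiset as $\mathbf w$ in the first case. List the multisets of the two sides as $\mathbf u$ and $\mathbf v$ in the second. Then \eqref{eq:compress} says that $M$ has one of the forms \eqref{eq:forms}.
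\end{proof}

\end{document}
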